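\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theorem}{THEOREM}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1:} }{\hfill$\Box$\par\medskip}
\numberwithin{equation}{section}

\begin{document}

\title[Higher Associated Forms]{Higher Associated Forms\\ in Classical Invariant Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alper and Isaev proved that the absolute invariants of forms of degree $m$ on $\CC^n$ are obtained by evaluating absolute invariants in degree $n(m-2)$ on associated forms. They asked whether the construction can be iterated, with the same conclusion at every stage. We show that it can be iterated indefinitely for binary forms of every degree $m\ge4$ and, for each $n\ne4$, for all but finitely many $m$. For the other pairs $n,m$ we obtain partial results. In particular, third associated forms exist unless $(n,m)$ is $(2,3)$ or possibly $(4,3)$.
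\end{abstract}

\maketitle

\section{Introduction}

Let $\cQ_n^m$ denote the space of degree $m$ forms on $\CC^n$, where $n\ge2$ and $m\ge3$. If $Q\in\cQ_n^m$ has non-zero discriminant, its Milnor algebra determines a form $\Phi(Q)$ of degree $n(m-2)$, the \emph{associated form} of $Q$. Confirming a conjecture of Eastwood and Isaev \cite{EI}, Alper and Isaev showed that every absolute invariant on $\cQ_n^m$ is the pull-back under $\Phi$ of an absolute invariant on $\cQ_n^{n(m-2)}$ (see \cite{AI1}, Theorem 4.1).

This theorem has since been sharpened. A stronger conjecture was settled for binary forms in \cite{AI2}. Associated forms were shown to be semi-stable in \cite{F} and polystable in \cite{FI1}, and by \cite{FI2} the map $\Phi$ induces a locally closed immersion of moduli spaces. These results all concern a single application of $\Phi$.

The form $\Phi(Q)$ is non-degenerate for generic $Q$, so $\Phi^2(Q)$ makes sense, and Remark 4.6 of \cite{AI1} states that the theorem carries over to $\Phi^2$. The same remark asks whether $\Phi^k(Q)$ is defined for generic $Q$ and all $k\ge3$, and whether all absolute invariants can be recovered from it. We know of no earlier answer, even for $k=3$, except for binary quartics and ternary cubics, where $\Phi$ induces a rational involution (see \cite{AIK}). The difficulty is that the degree grows exponentially with $k$ while the number of parameters stays fixed. The image of $\Phi^k$ therefore has enormous codimension and could well lie inside the discriminant.

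We answer both questions affirmatively, for all $k$ at once, if $n=2$ and $m\ge4$, and also if $n\ne4$ and $m$ exceeds a bound depending only on $n$ (see Theorem \ref{main}). Apart from the case of binary quartics, the invariant theory of $\cQ_n^m$ is then canonically recovered from that of each member of an infinite sequence of spaces of increasing degree. We expect the same for all $(n,m)\ne(2,3)$, but we do not prove it for $n=4$, nor for small $m$ when $n\ge3$.

Section \ref{s2} contains the main theorem and reduces it to a non-degeneracy statement. In Section \ref{s3} we find the polar part of $\Phi$ near a nodal form, which is a sum of powers of linear forms, one for each node. Degeneration to forms with at most $n$ nodes underlies the proof of Proposition 4.3 in \cite{AI1} and was developed in \cite{FI2} and \cite{INT}. In particular, the Fermat form was obtained as a limit of associated forms in \cite{FI2}. The Fermat form itself does not lead further, since its associated form is a monomial.

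In Section \ref{s4} we use $n+1$ nodes instead. The limits are then sums of $n+1$ powers, and for special coefficients such a sum again has exactly $n+1$ nodes. Varying the coefficients gives only $n$ of the $n+1$ directions needed to smooth these nodes independently. The main step is to show that the regular part of $\Phi$ supplies the last one, so that the situation reproduces itself. Binary forms are treated in Section \ref{s5} by means of hypergeometric polynomials, and Section \ref{s6} records what we can prove for the remaining pairs $n,m$.

\section{Higher associated forms and the main theorem}\label{s2}

\subsection{Preliminaries}
We exclude the pair $(n,m)=(2,3)$ throughout. Let $X_n^m\subset\cQ_n^m$ be the set of \emph{non-degenerate} forms, that is, those with non-zero discriminant. Put $\nu:=n(m-2)$. For $Q\in X_n^m$ there is a unique linear functional $\omega_Q$ on $\cQ_n^\nu$ that vanishes on the degree $\nu$ part of the Jacobian ideal of $Q$ and equals $1$ on $\Hess(Q)$. We identify a vector $p\in\CC^n$ with the linear form $p_1z_1+\dots+p_nz_n$. The associated form is then given by
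$$
\Phi(Q)(p):=\omega_Q(p^\nu).
$$
By Proposition 2.1 of \cite{AI1}, for $A\in\GL(n,\CC)$ one has
\begin{equation}\label{equiv}
\Phi(Q\circ A^{-1})=(\det A)^2\,\Phi(Q)\circ A^T.
\end{equation}
By Theorem 3.1 of \cite{AI1}, two non-degenerate forms lie in one $\GL(n,\CC)$-orbit exactly when their associated forms do. An \emph{absolute invariant} is a $\GL(n,\CC)$-invariant rational function on a space of forms.

Set $m_0:=m$ and $m_{k+1}:=n(m_k-2)$. Let $U_k\subset\cQ_n^m$ be the set of all $Q$ such that $Q,\Phi(Q),\dots,\Phi^k(Q)$ are successively defined and non-degenerate. It is invariant and Zariski open, but a priori it may be empty. The form $\Phi^k(Q)\in\cQ_n^{m_k}$ is the \emph{$k$th associated form} of $Q$.

\subsection{The main theorem}

\begin{theorem}\label{main}\sl
For every $n\ge2$ with $n\ne4$ there is an integer $m(n)$, with $m(2)=4$, such that the following holds for all $m\ge m(n)$ and all $k\ge1$.
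\begin{enumerate}
\item[(i)] The set $U_k$ is non-empty. Thus the $k$th associated form of a generic $Q\in\cQ_n^m$ is defined and non-degenerate.
\item[(ii)] For every absolute invariant ${\rm I}$ on $\cQ_n^m$ there is an absolute invariant ${\mathbf I}$ on $\cQ_n^{m_k}$, defined at a generic point of $\Phi^k(U_k)$, such that ${\mathbf I}\circ\Phi^k={\rm I}$.
\end{enumerate}
\end{theorem}

Only the first statement requires new ideas.

\begin{proposition}\label{reduction}\sl
For any $n,m,k$, statement {\rm(i)} implies statement {\rm(ii)}.
\end{proposition}

\begin{pf}
We argue as in Proposition 4.2 of \cite{AI1}. Non-degenerate forms are stable (see \cite{MFK}, Proposition 4.2), so $X_n^m$ and $X_n^{m_k}$ have affine geometric quotients $Z_0$ and $Z_k$ by $\GL(n,\CC)$. By the two results quoted above, $\Phi^k$ induces an injective morphism from a dense open subset of $Z_0$ to $Z_k$. In characteristic zero such a morphism is birational onto the closure of its image. Hence ${\rm I}$ is the pull-back of a ratio $f/g$ with $f,g\in\CC[Z_k]$, where $g$ does not vanish identically on the image. This ratio is the required ${\mathbf I}$.
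\end{pf}

Put $Y_0:=\cQ_n^m$, and let $Y_{k+1}\subset\cQ_n^{m_{k+1}}$ be the Zariski closure of $\Phi^{k+1}(U_k)$. These sets are stable under scalar multiplication by (\ref{equiv}). The set $\Phi^k(U_k)$ is dense in $Y_k\cap X_n^{m_k}$. Therefore $U_k\ne\emptyset$ if and only if $Y_k$ contains a non-degenerate form, and $\Phi(Y_k\cap X_n^{m_k})\subset Y_{k+1}$.

\section{The morphism $\Phi$ near nodal forms}\label{s3}

In this section and the next we assume $n\ge3$. The singular points of a form are those of the hypersurface it defines in $\PP^{n-1}$, and a \emph{node} is an ordinary double point. By an \emph{operator} we mean a non-zero homogeneous differential operator with constant coefficients.

\subsection{The polar part of $\Phi$}
The description of associated forms by residues appears in \cite{AI2}. We use an affine version of it.

\begin{proposition}\label{polar}\sl
Suppose that the singular points of $F_0\in\cQ_n^m$ are $M\ge1$ nodes, represented by vectors $p_1,\dots,p_M$. On a Euclidean neighborhood of $F_0$ there are holomorphic maps $\tau_j$, $p_j(\cdot)$, $R$, with values in $\CC$, $\CC^n$, $\cQ_n^\nu$ respectively, such that:
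\begin{enumerate}
\item[(i)] $p_j(F_0)=p_j$ and $\tau_j(F_0)=0$, and the differential of $\tau_j$ at $F_0$ is a non-zero multiple of evaluation at $p_j$;
\item[(ii)] $F$ is non-degenerate if and only if all $\tau_j(F)$ are non-zero, and then
$$
\Phi(F)=\sum_{j=1}^M\frac{p_j(F)^\nu}{\tau_j(F)}+R(F);
$$
\item[(iii)] if $M\le n+1$, no operator of order at most $m-4$ annihilates $R(F_0)$.
\end{enumerate}
\end{proposition}

\begin{pf}
By (\ref{equiv}) and Bertini's theorem we may assume that the restriction of $F_0$ to $z_1=0$ is non-degenerate. We may also rescale the $p_j$ to have first coordinate $1$. For $F$ near $F_0$ put
$$
g(y):=F(1,y_2,\dots,y_n),\qquad g_i:=\partial g/\partial y_i,\qquad \mathcal A:=\CC[y]/(g_2,\dots,g_n).
$$
Let $d:=m-1$ and $s:=(n-1)(d-1)$, so that $\nu-d=s-1$.

The top-degree forms of the $g_i$ are a regular sequence. Hence $\dim\mathcal A=d^{n-1}$, the polynomials of degree less than $s$ span a hyperplane in $\mathcal A$, and the elements of $(g_2,\dots,g_n)$ of degree at most $d$ are the linear combinations of the $g_i$. Let $\Res\colon\mathcal A\to\CC$ be the sum of the Grothendieck residues with respect to $g_2,\dots,g_n$. The pairing $\Res(ab)$ is perfect, $\Res(\Hess(g))=d^{n-1}$, and by the Euler--Jacobi theorem the kernel of $\Res$ is the above hyperplane (see \cite{GH}, Chapter 5).

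The form $F$ is non-degenerate exactly when $g$ is invertible in $\mathcal A$. In this case we claim that
\begin{equation}\label{res}
\omega_F(h)=\frac1{md^n}\Res\bigl(h(1,y)/g\bigr),\qquad h\in\cQ_n^\nu.
\end{equation}
Indeed, Euler's identity gives $(\partial F/\partial z_1)(1,y)=mg$ and $\Hess(F)(1,y)=md\,g\Hess(g)$ in $\mathcal A$. By the first equality and the Euler--Jacobi theorem, the right-hand side of (\ref{res}) vanishes on the Jacobian ideal. By the second, it equals $1$ on $\Hess(F)$.

Near the $j$th node, $g$ has a unique critical point $y^j(F)$, which is non-degenerate and holomorphic in $F$. Its contribution to $\Phi(F)$ is $p_j(F)^\nu/\tau_j(F)$, where
$$
p_j(F):=(1,y^j(F)),\qquad \tau_j(F):=md^n\,\bigl(g\Hess(g)\bigr)(y^j(F)).
$$
Let $R(F)$ be the contribution of the other critical points. Near them $g$ does not vanish, so $R(F)$ is given by integrals over fixed cycles and is holomorphic. This proves (i) and (ii).

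Now take $F=F_0$. Let $u\in\mathcal A$ be $0$ in the $M$ one-dimensional local factors of $\mathcal A$ at the nodes, and $1/g$ in the other local factors. If $h\in\cQ_n^d$ satisfies $h(\partial)R(F_0)=0$, then $u\,h(1,y)$ is orthogonal to all polynomials of degree at most $s-1$. It is therefore a constant, and this constant is $0$ since $u$ vanishes at a node. Thus $h(1,y)$ is supported at the nodes, and such $h$ form a space of dimension at most $M+n-1\le2n$. An annihilating operator of order at most $d-3$ would produce a space of dimension at least $\binom{n+2}3>2n$. This proves (iii).
\end{pf}

\subsection{Admissible configurations}
We call vectors $p_1,\dots,p_M$ \emph{admissible at level $k$} if there is a holomorphic map $F$ from a neighborhood of $0$ in some $\CC^r$ to $Y_k$ with two properties. First, the singular points of $F(0)$ are $M$ nodes represented by the $p_j$. Second, the map $s\mapsto(F(s)(p_1),\dots,F(s)(p_M))$ is a submersion at $0$.

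\begin{lemma}\label{step}\sl
Let $p_1,\dots,p_M$ be admissible at level $k$, and put $d:=m_{k+1}-1$. Then $U_k\ne\emptyset$. Furthermore, there is a holomorphic map $\Psi(w,t)$ from a neighborhood of $(\CC^*)^M\times\{0\}$ in $(\CC^*)^M\times\CC$ to $Y_{k+1}$ such that
$$
\Psi(w,0)=\sum_jw_jp_j^{d+1},\qquad \frac{\partial\Psi}{\partial t}(w,0)=R(F(0))+\sum_jp_j^d\,\ell_j,
$$
where the $\ell_j$ are linear forms depending on $w$.
\end{lemma}

\begin{pf}
By Proposition \ref{polar}(i), after restricting to a slice we may use $\tau_1,\dots,\tau_M$ as the parameters of $F$. The form $F(\tau)$ is non-degenerate when all $\tau_j\ne0$, so $U_k\ne\emptyset$. Substitute $\tau_j=t/w_j$ and put
$$
\Psi(w,t):=\sum_jw_j\,p_j(F(\tau))^{d+1}+tR(F(\tau)).
$$
For $t\ne0$ this is $t\,\Phi(F(\tau))\in Y_{k+1}$, and $Y_{k+1}$ is closed.
\end{pf}

A \emph{frame} is a collection of $n+1$ vectors in an $n$-dimensional space, any $n$ of which are linearly independent.

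\begin{lemma}\label{start}\sl
If $m\ge4$, or if $m=3$ and $n\ge5$, some frame is admissible at level $0$.
\end{lemma}

\begin{pf}
Forms of degree $m$ take arbitrary values on a frame. So it suffices to find a form whose singular points are $n+1$ nodes given by a frame.

The quadrics $z_iz_j-z_kz_l$, with $i\ne j$ and $k\ne l$, cut out the coordinate points and $(1:\dots:1)$ as a reduced scheme. If $m\ge4$, Bertini's theorem shows that a generic form of degree $m$ in the square of the ideal they generate is as required.

If $m=3$, work on $\CC^{n+1}/\CC(1,\dots,1)$ with the frame given by the standard basis $e_0,\dots,e_n$. Consider the span of the cubics $(y_a-y_b)(y_c-y_d)(y_e-y_f)$ with six distinct indices. Its members are singular at the $e_a$, and its base locus is the union of the lines joining them. At $se_a+te_c$ the gradient of a generic member is $st$ times a fixed non-zero vector. By Bertini's theorem a generic member is therefore smooth away from the frame. The quadratic terms at $e_a$ span a system of quadrics with $n$ base points, at each of which some member is smooth. A generic quadric in this system is thus smooth, so $e_a$ is a node.
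\end{pf}

\section{Proof of Theorem \ref{main} for $n\ge3$}\label{s4}

Let $H:=\{x\in\CC^{n+1}:x_0+\dots+x_n=0\}$, and let $\mu_d$ be the group of $d$th roots of unity. A frame $\{q_j\}$ in $H$ will be called a \emph{$d$-frame} if for some $w\in(\CC^*)^{n+1}$ one has
\begin{equation}\label{dframe}
\{x\in H: w_0x_0^d=\dots=w_nx_n^d=1\}=\bigcup_j\mu_d\,q_j.
\end{equation}
Say that a form $R$ of degree $d+1$ on $H$ is \emph{linear on $d$-frames} if $\sum c_jR(q_j)=0$ whenever $\{q_j\}$ is a $d$-frame and $\sum c_jq_j=0$. An integer $C\ge2$ is a \emph{detection bound} for $n$ if, for all $d\ge C$, every such form is annihilated by an operator of order at most $C$.

\begin{proposition}\label{induction}\sl
If $C$ is a detection bound for $n$ and $m\ge C+4$, then $U_k\ne\emptyset$ for all $k$.
\end{proposition}

\begin{proposition}\label{detect}\sl
A detection bound exists for $n=3$ and for every $n\ge5$.
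\end{proposition}

Together with Proposition \ref{reduction}, these two statements give Theorem \ref{main} for $n\ge3$. We prove the first in Section \ref{s41} and the second in Sections \ref{s42}--\ref{s44}.

\subsection{Sums of powers and the proof of Proposition \ref{induction}}\label{s41}
Sums of $n+1$ powers are hyperplane sections of a Fermat hypersurface. Their singularities were studied by Dimca and Sticlaru \cite{DS}, and the computation of nodes below is a special case of their results.

\medskip
\begin{pf}[Proof of Proposition \ref{induction}]
By Lemmas \ref{step} and \ref{start}, it suffices to pass from a frame $p_0,\dots,p_n$ admissible at level $k$ to a frame admissible at level $k+1$. Rescale the $p_i$ so that $\sum p_i=0$. The linear forms $x_i:=p_i$ then identify $\CC^n$ with $H$.

Let $d$, $\Psi$ and $R:=R(F(0))$ be as in Lemma \ref{step}. By Proposition \ref{polar}(iii), no operator of order at most $C$ annihilates $R$. Hence there is a $d$-frame $\{q_j\}$ with $\sum c_jq_j=0$ and $\sum c_jR(q_j)\ne0$. Let $w$ be as in (\ref{dframe}).

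The form $\Psi(w,0)=\sum w_ix_i^{d+1}$ on $H$ is singular exactly where all $w_ix_i^d$ coincide, that is, at the points represented by the $q_j$. At $x=q_j$ its Hessian form on $H$ is proportional to $\sum\xi_i^2/x_i$. The kernel of this form is $\CC x$, so all these points are nodes.

On $\{q_j\}$ each $x_i^d$ is a non-zero constant. The derivatives $\partial\Psi/\partial w_i=x_i^{d+1}$ therefore span the $n$-dimensional space of restrictions of linear forms to $\{q_j\}$. The restriction of $\partial\Psi/\partial t$ differs from that of $R$ by an element of this space, and so lies outside it. Thus evaluation of $\Psi$ on $\{q_j\}$ is a submersion at $(w,0)$, and $\{q_j\}$ is admissible at level $k+1$.
\end{pf}

\subsection{Torsion points and partitions}\label{s42}
To verify (\ref{dframe}) we use Laurent's theorem \cite{L}: the torsion points of a closed subvariety $\Sigma$ of a complex algebraic torus lie on finitely many translates of subtori, each contained in $\Sigma$.

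\begin{lemma}\label{laurent}\sl
Let $\TT,\TT'$ be powers of $\CC^*$ and $\Sigma\subset\TT\times\TT'$ a closed subvariety. There is a non-zero polynomial $G$ on $\TT$ with the following property. Every torsion point $(\theta,\zeta)\in\Sigma$ with $G(\theta)\ne0$ lies on a translate $Z\subset\Sigma$ of a subtorus such that $Z\to\TT$ is a finite covering.
\end{lemma}

\begin{pf}
Choose $G$ vanishing on the images in $\TT$ of those translates in Laurent's theorem that do not map onto $\TT$. A subtorus that maps onto $\TT$ contains one that maps onto $\TT$ with finite kernel.
\end{pf}

On a sheet of $Z$ over a neighborhood of $1\in\TT$, each coordinate of $\TT'$ is a \emph{monomial}, by which we mean a non-zero constant times a product of rational powers of the coordinates of $\TT$. Since $Z$ is irreducible, a polynomial identity that holds on this sheet holds on all of $Z$.

For $n\ge5$ our frames will be indexed by the set $\Omega$ of the next lemma. The partition $\cP_i$ records which vectors of the frame share their $i$th coordinate.

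\begin{lemma}\label{partitions}\sl
Let $n\ge5$. There exist a set $\Omega$ of $n+1$ elements, a function $c\colon\Omega\to\ZZ\setminus\{0\}$ and partitions $\cP_1,\dots,\cP_n$ of $\Omega$ such that $c$ sums to zero on every block, $\cP_1$ has two blocks, and conditions {\rm(a)--(c)} below hold. Here $\delta(S)$ is the dimension of the space of functions $\gamma\colon\Omega\to\CC$ that sum to zero on every block of $\cP_i$ for all $i\in S$.
\begin{enumerate}
\item[(a)] $\delta(S)\le n-|S|$ if $1\le|S|\le n-1$.
\item[(b)] $\delta(\{2,\dots,n\}\setminus\{l\})=1$ for $2\le l\le n$.
\item[(c)] If, for every $i$, a function $\gamma$ sums to $1$ on one block $B_i$ of $\cP_i$ and to $0$ on the others, then $B_1\cap\dots\cap B_n\ne\emptyset$.
\end{enumerate}
\end{lemma}

\begin{pf}
Put $h:=\lfloor n/2\rfloor+1$, so that $3\le h\le n-2$. Let $N:=\ZZ_h$ for odd $n$ and $N:=\ZZ_h\setminus\{0,1\}$ for even $n$. The set $\Omega$ consists of $\ZZ_h$, a copy $N'=\{v':v\in N\}$ of $N$ and, for even $n$, one more element $*$. On these parts $c$ equals $1$, $-1$ and $-2$ respectively.

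For $t\in\ZZ_h$ let $\cM_t$ be the partition with blocks $\{t+v,v'\}$, $v\in N$, and, for even $n$, the block $\{t,t+1,*\}$. Let $\cP_1$ consist of the block $\{0,0'\}$ for odd $n$, or $\{1,3,*\}$ for even $n$, and its complement. Let $\cP_2,\dots,\cP_n$ list every $\cM_t$ once or twice, with $\cM_0$ listed once. For $n=6$ we take instead $\cM_0,\dots,\cM_3$ and $\{\{0,2,*\},\{1,2'\},\{3,3'\}\}$.

Given $S$, let $T$ be the set of $t$ for which $\cM_t$ occurs among the $\cP_i$, $i\in S$. If $T\ne\emptyset$, a function counted by $\delta(S)$ is determined by its values on $\ZZ_h$ and is constant on $T+v$ for each $v\in N$. For $|T|\ge h-1$ this forces $\delta(S)=1$. This proves (b), and (a) for $|S|=n-1$.

Suppose $|S|\le n-2$ and $|T|\ge2$. Choose $t,t+e\in T$ with $1\le e\le h/|T|$. The edges $\{u,u+e\}$ split $\ZZ_h$ into $\gcd(e,h)$ cycles. For even $n$ we must omit the edges with $u=t$ and $u=t+1$, which lie on different cycles if there are several. Hence $\delta(S)\le\max(2,h/|T|)$. If $\delta(S)\le2$, then (a) holds. Otherwise $2\le|T|\le h/3$, so $h\ge6$ and
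$$
|S|+\delta(S)\le(2h/3+1)+h/2\le2h-2\le n.
$$

Suppose $|T|\le1$, so that $|S|\le3$. We have $\delta(\{1\})=n-1$, and $\delta(S)\le h\le n-2$ for all other $S$. If $|S|=3$, the partitions include $\cP_1$ and an $\cM_t$ that does not refine it, so $\delta(S)\le h-1\le n-3$. This completes the proof of (a).

For (c) it suffices to show that, modulo $c$, the function $\gamma$ is the indicator of a point. All sums $\gamma(u)+\gamma(v')$ lie in $\{0,1\}$, so $\gamma$ is constant on $\ZZ_h$ or on $N'$. After subtracting a multiple of $c$, it vanishes on one of these sets and takes values in $\{0,1\}$ on the other. Its total sum is $1$. This finishes the proof if $n$ is odd. It also does so if $\gamma$ vanishes on $\ZZ_h$, since then $\gamma(*)\in\{0,1\}$.

In the remaining case, $\gamma$ is the indicator of a set $K\subset\ZZ_h$ away from $*$, and $\gamma(*)=1-|K|$. Every block containing $*$ then contains at least $|K|-1$ elements of $K$. Summing over the blocks $\{t,t+1,*\}$ gives $2|K|\ge h(|K|-1)$. Since $h\ge4$, either $|K|\le1$, as required, or $h=4$ and $|K|=2$. The latter is impossible, because for $n=6$ the complement of $K$ in $\ZZ_4$ forms a block together with $*$.
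\end{pf}

\subsection{Proof of Proposition \ref{detect} for $n\ge5$}\label{s43}
Fix $o\in\Omega$. Let $V$ be the $(n-1)$-dimensional space of functions $u$ on $\Omega$ with $u(o)=0$ and $\sum c_ju(j)=0$. Let $V_i\subset V$ consist of the functions constant on the blocks of $\cP_i$. Then $\dim\sum_{i\in S}V_i=n-\delta(S)$. The space $V_1$ is spanned by the indicator $u_1$ of the block of $\cP_1$ not containing $o$. Set
$$
\cL:=\{b\in V_1\times\dots\times V_n:b_1+\dots+b_n=0\},
$$
and define the linear form $\beta$ on $\cL$ by $b_1=\beta u_1$. Condition (b) shows that
\begin{equation}\label{indep}
\text{the map }\cL\to\CC\times V_l,\quad b\mapsto(\beta,b_l),\quad\text{is surjective for }2\le l\le n.
\end{equation}

Let $\TT$ be the torus with coordinates $\theta_{i,B}$, where $2\le i\le n$, $B\in\cP_i$ and $o\notin B$. We put $\theta_{i,B}:=1$ if $o\in B$. For $i\ge2$ let $u_i\in V_i$ take the value $\theta_{i,B}-1$ on $B$. Let $a_1(\theta),\dots,a_n(\theta)$ be the signed maximal minors of $(u_1,\dots,u_n)$ in a basis of $V$, so that $\sum a_iu_i=0$.

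By Rado's theorem \cite{R}, one can choose linearly independent vectors, one from each member of a family of subspaces, provided that any $r$ members span a space of dimension at least $r$. Hence (a) implies that no $a_i$ vanishes identically. Put
$$
\sigma(\theta):=(a_2,\dots,a_n;\,a_1u_1,\dots,a_nu_n)\in\CC^{n-1}\times\cL.
$$
Every component of $\sigma$ has degree at most one in each variable $\theta_{i,B}$. A generic $\theta$ is recovered from any non-zero multiple $(x_2,\dots,x_n;b)$ of $\sigma(\theta)$ by $\theta_{i,B}=1+b_i(B)/x_i$. As $\dim(\CC^{n-1}\times\cL)=\dim\TT+1$, these multiples are dense in $\CC^{n-1}\times\cL$.

Use $x_1,\dots,x_n$ as coordinates on $H$, and write $b(j):=(b_1(j),\dots,b_n(j))$ for $j\in\Omega$. Given $\theta\in\TT$ and $\eta\ne1$, define
\begin{equation}\label{frames}
(x_2,\dots,x_n;b):=\sigma(\theta),\qquad x_1:=\frac{\beta}{\eta-1},\qquad q_j:=x+b(j).
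\end{equation}
All $q_j$ have the same coordinate $x_0$. The first coordinate of $q_j$ is $x_1$ or $\eta x_1$. For $i\ge2$ its $i$th coordinate is $\theta_{i,B}x_i$, where $j\in B$. Also, $\sum c_jq_j=0$.

\begin{lemma}\label{exact}\sl
There is a non-zero polynomial $G$ on $\TT$, independent of $d$, such that {\rm(\ref{frames})} is a $d$-frame whenever $\theta$ has coordinates in $\mu_d$, $G(\theta)\ne0$ and $\eta\in\mu_d\setminus\{1\}$.
\end{lemma}

It will be important that no value of $\eta$ is excluded.

\medskip
\begin{pf}
Apply Lemma \ref{laurent} to the hypersurface
\begin{equation}\label{hyp}
a_1(\theta)(\zeta_1-1)+(\eta-1)\sum_{i\ge2}a_i(\theta)(\zeta_i-1)=0,
\end{equation}
where $\eta,\zeta_1,\dots,\zeta_n$ are the coordinates on $\TT'$, and multiply the resulting $G$ by $a_1\cdots a_n$. For $\eta\ne1$, equation (\ref{hyp}) says that $(x_0,\zeta_1x_1,\dots,\zeta_nx_n)\in H$. We claim that this vector is one of the $q_j$ for every torsion solution with $G(\theta)\ne0$ and $\eta\ne1$.

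Let $Z$ pass through such a solution. On a sheet of $Z$ over a neighborhood of $1$, substitute $\theta_{i,B}=1+s_ib_i(B)$, where $b\in\cL$ is now a variable and $s=(s_2,\dots,s_n)$ is small. Generically $(a_1,\dots,a_n)$ is then a non-zero multiple of $(\beta,1/s_2,\dots,1/s_n)$, so
\begin{equation}\label{identity}
\beta(\zeta_1-1)+(\eta-1)\sum_{i\ge2}\frac{\zeta_i-1}{s_i}=0.
\end{equation}
Here $\eta\not\equiv1$ and the $\zeta_i$ are monomials. The derivative of a monomial with respect to $s_i$ at $s=0$ is a linear form in $b_i$. This form is zero only if the monomial involves none of the $\theta_{i,B}$.

\emph{Step 1: $\zeta_l\equiv1$ on $s_l=0$, for each $l\ge2$.}
Multiplying (\ref{identity}) by $s_l$ gives $(\eta-1)(\zeta_l-1)=0$ on $s_l=0$. So we may suppose that $\eta\equiv1$ there. Then $\eta$ involves only the $\theta_{l,B}$, and $\eta=1+\lambda s_l+\dots$ for a non-zero linear form $\lambda$ in $b_l$. Letting $s_l\to0$ in (\ref{identity}), we obtain
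$$
\beta(\zeta_1-1)+\lambda(\zeta_l-1)=0\quad\text{on }s_l=0.
$$
Thus $\beta$ divides $\lambda\cdot(\zeta_l(0)-1)$ and $\lambda\cdot(\partial\zeta_l/\partial s_i)(0)$ for $i\ne l$. By (\ref{indep}), the second factor vanishes in each case. This proves the assertion.

It follows that $f_l:=(\zeta_l-1)/s_l$ is holomorphic and depends only on $s_l$ and $b_l$. Identity (\ref{identity}) becomes
\begin{equation}\label{rho}
\zeta_1-1=\rho\,(\eta-1),\qquad\text{where}\quad\beta\rho+\sum_{i\ge2}f_i=0.
\end{equation}

\emph{Step 2: $f_l$ does not depend on $s_l$.}
If $\eta\equiv1$ on the $s_l$-axis, then so is $\zeta_1$ by (\ref{rho}). Neither monomial then depends on $s_l$, so neither do $\rho$ and $f_l$. Otherwise, on this axis $\rho=(\zeta_1-1)/(\eta-1)$ is a function of $s_l$ and $b_l$ alone, and $\beta\,\partial\rho/\partial s_l+\partial f_l/\partial s_l=0$. By (\ref{indep}) we may vary $\beta$ with $b_l$ fixed, so $\partial f_l/\partial s_l=0$.

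Hence $\zeta_l=1+f_ls_l$. Comparing the poles and residues of the logarithmic derivatives in $s_l$ for generic $b_l$, we find a block $B_l\in\cP_l$ with $\zeta_l=\theta_{l,B_l}$ and $f_l=b_l(B_l)$.

\emph{Step 3: $\rho$ is the constant $0$ or $1$.}
By Step 2, $\rho$ does not depend on $s$. Choose $l$ with $\eta\not\equiv1$ on the $s_l$-axis. Then $\rho$ is a function of $b_l$. Differentiate the second equality in (\ref{rho}) along a rational vector of $\cL$ with $\beta=1$ and $b_l=0$. This shows that $\rho$ is a rational constant.

The equalities $\zeta_1-1=\rho(\eta-1)$ and $\zeta_l=\theta_{l,B_l}$ now hold on all of $Z$, and in particular at our torsion point. There $\zeta_1$ lies on the unit circle and on the real line through $1$ and $\eta$. Hence $\rho\in\{0,1\}$.

Thus $\beta\rho=b_1(B_1)$ for a block $B_1\in\cP_1$, and $\sum_{i=1}^nb_i(B_i)$ vanishes on $\cL$. So there is a linear functional $u\mapsto\sum\gamma(j)u(j)$ on $V$ that restricts to evaluation at $B_i$ on each $V_i$. Adjust $\gamma(o)$ so that $\gamma$ has total sum $1$. Then (c) yields $j\in\bigcap B_i$, and our vector is $q_j$. The claim is proved.

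The claim implies $x_0\ne0$, since otherwise $\zeta_1=\dots=\zeta_n$ would give infinitely many torsion solutions. As $a_1\ne0$, the vectors $b(j)$ span the hyperplane $x_0=0$ of $H$. Hence the $q_j$ span $H$. Their only relation is $\sum c_jq_j=0$, with all $c_j\ne0$, so they form a frame. The claim gives (\ref{dframe}) with $w_i=x_i^{-d}$.
\end{pf}

\begin{pf}[Proof of Proposition \ref{detect} for $n\ge5$]
Let $g:=\deg G$. We show that $g+5$ is a detection bound. Let $R$ be linear on $d$-frames, and consider the form
$$
P(x,b):=\sum_jc_jR(x+b(j))
$$
of degree $d+1$ on $H\times\cL$. It has no terms of degree $0$ or $1$ in $b$. Its part of degree $2$ in $b$ is $\frac12D_bR$, where $D_b:=\sum c_j\partial_{b(j)}^2$. In particular, $P$ has degree at most $d-1$ in $x_1$, and the coefficient $\kappa$ of $x_1^{d-1}$ depends only on $b$. Put
$$
E:=\frac{(x_1+\beta)^d-x_1^d}{d\beta}.
$$
This polynomial is monic in $x_1$, with roots $\beta/(\eta-1)$ for $\eta\in\mu_d\setminus\{1\}$. By Lemma \ref{exact}, the difference $P-\kappa E$ vanishes for all $x_1$ when $(x_2,\dots,x_n;b)=\sigma(\theta)$, provided that $\theta$ has coordinates in $\mu_d$ and $G(\theta)\ne0$.

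Let $P_r$ be the coefficient of $x_1^r$ in $P-\kappa E$. It is a form of degree $d+1-r$ on $\CC^{n-1}\times\cL$. The polynomial $G\cdot(P_r\circ\sigma)$ vanishes at every point with coordinates in $\mu_d$. For $r\ge g+2$ its degree in each variable is less than $d$, so it is zero. Since the multiples of the $\sigma(\theta)$ are dense, $P_r=0$ for these $r$.

As $\kappa E$ does not involve $x_2$, we get $\partial_1^{g+2}\partial_2P=0$, where $\partial_i:=\partial/\partial x_i$. Hence
$$
\partial_1^{g+2}\partial_2D_bR=0\qquad\text{for all }b\in\cL.
$$
For generic $b$, the $n$ vectors $b(j)$ with $j\ne o$ form a frame in the hyperplane $x_0=0$. Their squares are then linearly independent, so $D_b\ne0$.
\end{pf}

\subsection{Proof of Proposition \ref{detect} for $n=3$}\label{s44}
Here the frames are parallelograms. Put $q(x,y):=(x,1-x,-y,y-1)\in H$. The map
$$
(x,x')\mapsto(\alpha,\beta):=\Bigl(\frac{x'}x,\frac{1-x'}{1-x}\Bigr)
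$$
is birational, with $x=(1-\beta)/(\alpha-\beta)$. Let $\cF$ be the set of the $(d-1)(d-2)$ pairs $(x,x')$ for which $1,\alpha,\beta$ are distinct elements of $\mu_d$.

\begin{lemma}\label{exact3}\sl
There is a non-zero polynomial $G(x,x',y,y')$, independent of $d$, such that $q(x,y)$, $q(x',y)$, $q(x,y')$, $q(x',y')$ form a $d$-frame at every point of $\cF\times\cF$ where $G\ne0$.
\end{lemma}

\begin{pf}
These vectors form a frame, and their corresponding coordinates have equal non-zero $d$th powers. Let $(\alpha',\beta')$ correspond to $(y,y')$, and let $\TT$ have coordinates $\alpha,\beta,\alpha',\beta'$. Apply Lemma \ref{laurent} to the equation
$$
x\zeta_0+(1-x)\zeta_1=y\zeta_2+(1-y)\zeta_3
$$
with denominators cleared. Express the resulting polynomial in terms of $x,x',y,y'$, and let $G$ be its numerator.

We must find the solutions $\zeta_i=\varepsilon_i\varphi_i(\alpha,\beta)\psi_i(\alpha',\beta')$, where $\varepsilon_i\in\CC^*$ and $\varphi_i,\psi_i$ are monomials with coefficient $1$. Setting $y'=y$ and varying $y$ gives $\varepsilon_2\varphi_2=\varepsilon_3\varphi_3$. Similarly $\varepsilon_0\psi_0=\varepsilon_1\psi_1$. Setting both $x'=x$ and $y'=y$ gives $\varepsilon_0=\varepsilon_2$.

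After division by a common monomial we thus have $\zeta=(\varphi_0,\varphi_1,\psi_2,\psi_3)$, with $x\varphi_0+(1-x)\varphi_1=1$. This equation reads
$$
\varphi_0+\alpha\varphi_1+\beta=\beta\varphi_0+\varphi_1+\alpha.
$$
The monomial $\alpha$ must occur on the left, so $(\varphi_0,\varphi_1)$ is $(\alpha,\beta)$ or $(1,1)$. Likewise $(\psi_2,\psi_3)$ is $(\alpha',\beta')$ or $(1,1)$. These solutions give our four vectors.
\end{pf}

We also need a theorem of Brownawell and Masser \cite{BM}. Suppose that non-zero rational functions $f_1,\dots,f_r$ on a smooth projective complex curve sum to zero, and that no proper non-empty subsum vanishes. Then the degree of each $f_i/f_j$ is bounded in terms of $r$, the genus, and the number of points at which some $f_l$ has a zero or a pole.

\medskip
\begin{pf}[Proof of Proposition \ref{detect} for $n=3$]
Let $g:=\deg G$, let $R$ be linear on $d$-frames, and put $r(x,y):=R(q(x,y))$. The polynomial
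$$
P:=\frac{r(x,y)-r(x',y)-r(x,y')+r(x',y')}{(x-x')(y-y')}
$$
has degree at most $d-1$, and $GP$ vanishes on $\cF\times\cF$ by Lemma \ref{exact3}. So do
$$
E_1:=\frac{x^d-(x')^d}{x-x'},\qquad E_2:=\frac{(x-1)^d-(x'-1)^d}{x-x'}
$$
and their analogues $E_3,E_4$ in $y,y'$. The top-degree forms of $E_1$, $E_1-E_2$, $E_3$, $E_3-E_4$ are a regular sequence of degrees $d-1$, $d-2$, $d-1$, $d-2$. The product of these degrees is $|\cF|^2$. Hence the $E_i$ generate the ideal of $\cF\times\cF$, and
\begin{equation}\label{ideal}
GP=\sum_{i=1}^4Q_iE_i,\qquad\deg Q_i\le g+1.
\end{equation}

Let $G'$ be an irreducible factor of $G$ that involves both pairs of variables $(x,x')$ and $(y,y')$. We claim that for large $d$ it divides every $Q_i$. Multiply (\ref{ideal}) by $(x-x')(y-y')$ and restrict to $W:=\{G'=0\}$. This gives a relation $\sum A_LL^d=0$ with $\deg A_L\le g+2$, where $L$ runs over the eight functions $x,x',x-1,\dots,y'-1$. None of these functions, nor $x-x'$ or $y-y'$, vanishes identically on $W$. If two of the $L$ are proportional on $W$, then $G'$ is linear and involves just their two variables, one from each pair. So each $E_i$ contains an $L$ that is not proportional on $W$ to any other one. It suffices to prove that $A_L=0$ on $W$ for such $L$.

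Fix an irreducible curve in $W$ on which no polynomial of degree at most $g+2$ vanishes unless it vanishes on $W$. If $A_L\ne0$ on this curve, take a minimal vanishing subsum containing $A_LL^d$, and let $A_{L'}(L')^d$ be another of its terms. On the smooth projective model of the curve, the number of distinct zeros and poles of the terms is bounded independently of $d$. The degree of $A_LL^d/A_{L'}(L')^d$, however, is at least $d$ minus a constant. For large $d$ this contradicts the Brownawell--Masser theorem, and the claim follows.

Cancelling such factors one at a time, we may replace $G$ in (\ref{ideal}) by a product $G_1(x,x')G_2(y,y')$. The right-hand side of (\ref{ideal}) has no monomial whose degree in both pairs of variables exceeds $g+1$. The same is then true of $P$, as one sees by considering a component of maximal bidegree. Setting $x'=x$ and $y'=y$, we obtain $\partial_x^{g+3}\partial_y^{g+3}r=0$. By homogeneity, $R$ is annihilated by an operator of order $2g+6$. Hence every sufficiently large $C$ is a detection bound.
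\end{pf}

\section{The case of binary forms}\label{s5}

For $n=2$ there is an explicit family of forms preserved by $\Phi$. Write $(a)_i:=a(a+1)\cdots(a+i-1)$ and
$$
Q_m^{a,b}:=\sum_{i+j=m}\frac{(a)_i(b)_j}{i!\,j!}\,z_1^iz_2^j.
$$
These are Jacobi polynomials in homogeneous form, and the computation below is a variant of their classical orthogonality relations.

\begin{proposition}\label{jacobi}\sl
If none of $a$, $b$, $a+b$ is an integer, then $Q_m^{a,b}$ is non-degenerate, and its associated form is a non-zero multiple of $Q_{2m-4}^{\,2-m-b,\;2-m-a}(-z_1,z_2)$.
\end{proposition}

\begin{pf}
The polynomial $Q_m^{a,b}(t,1)$ has degree $m$ and is proportional to ${}_2F_1(-m,a;1-m-b;t)$. It therefore satisfies a second-order linear differential equation whose only finite singular points are $0$ and $1$. Its values there are $(b)_m/m!$ and $(a+b)_m/m!$, which are non-zero. Hence all its roots are simple.

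Define a linear functional $\lambda$ on $\cQ_2^{2m-4}$ by
$$
\lambda(z_1^kz_2^l):=\frac{(-1)^k}{\Gamma(b+m-1-k)\,\Gamma(a+m-1-l)}.
$$
For $r+s=m-3$, its value on $z_1^rz_2^s\,\partial Q_m^{a,b}/\partial z_1$ is proportional to
$$
\sum_{i+j=m-1}\frac{(-1)^i}{i!\,j!}\cdot\frac{\Gamma(a+i+1)}{\Gamma(a+i-s)}\cdot\frac{\Gamma(b+j)}{\Gamma(b+j-r)}.
$$
The product of the two Gamma quotients is a polynomial in $i$ of degree $r+s+1=m-2$. The sum is a multiple of its $(m-1)$st finite difference, so it vanishes. The same argument applies to $\partial Q_m^{a,b}/\partial z_2$. Thus $\lambda$ is a non-zero multiple of $\omega_{Q_m^{a,b}}$. Finally, up to a common non-zero factor, $\lambda(z_1^kz_2^l)$ equals $(-1)^k(2-m-b)_k(2-m-a)_l$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main} for $n=2$]
The parameters $2-m-b$ and $2-m-a$ again satisfy the hypothesis of Proposition \ref{jacobi}, and $2m-4\ge4$ for $m\ge4$. By (\ref{equiv}) and induction, $Q_m^{a,b}\in U_k$ for all $k$. Now apply Proposition \ref{reduction}.
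\end{pf}

\section{The remaining pairs}\label{s6}

The constants $m(n)$ for $n\ge3$ depend on Laurent's theorem, and we have not computed them. Neither of our constructions of $d$-frames covers $n=4$. A bounded number of iterations, however, can be handled without a detection bound. We first treat the case singled out in Remark 4.6 of \cite{AI1}.

\begin{proposition}\sl
If $(n,m)\ne(2,3),(4,3)$, then $U_2\ne\emptyset$. Thus the third associated form of a generic $Q\in\cQ_n^m$ is defined.
\end{proposition}

\begin{pf}
For $n=2$ use Theorem \ref{main}. For ternary cubics $\Phi$ induces a rational involution of $\PP\cQ_3^3$ (see \cite{AIK}), so all $U_k$ are non-empty. In the other cases, Lemmas \ref{step} and \ref{start} show that $Y_1$ contains all forms $\sum w_ix_i^{d+1}$ on $H\cong\CC^n$, where $d=m_1-1$.

Take $w_1=\dots=w_n=1$ and $w_0=(1-n-\xi)^{-d}$, with $\xi:=e^{2\pi i/d}$. The singular points are nodes, as in Section \ref{s41}, and they correspond to the solutions of $\zeta_1+\dots+\zeta_n=n-1+\xi$ in $\mu_d$. Comparing real parts shows that exactly one $\zeta_i$ differs from $1$, and this one must equal $\xi$. The resulting $n$ vectors are linearly independent. Varying $w$, we see that they are admissible at level $1$. By Lemma \ref{step}, the set $Y_2$ contains a Fermat form, which is non-degenerate.
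\end{pf}

\begin{proposition}\sl
Let $n=4$ and fix $k$. Then both statements of Theorem {\rm\ref{main}} hold for all sufficiently large $m$.
\end{proposition}

\begin{pf}
For $r\le m_j$ let $W_{j,r}$ be the space of forms $\sum_iz_i^{m_j-r}\varphi_i$ with $\varphi_i\in\cQ_4^r$. Put $M:=4\binom{r+3}3$. We claim that if $m_j\ge2M$ and $W_{j,2M}\subset Y_j$, then $W_{j+1,r}\subset Y_{j+1}$.

Any $M$ points of $\PP^3$ are cut out, as a reduced scheme, by forms of degree $M$. Take the $\varphi_i$ generic in the span of the products of two such forms. By Bertini's theorem we obtain an element of $W_{j,2M}$ whose singular points are nodes at the given points. Forms in $W_{j,2M}$ take arbitrary values at these points, so the points are admissible at level $j$. By Lemma \ref{step}, the closed set $Y_{j+1}$ contains every linear combination of $M$ powers of linear forms.

Let $v$ run over a set of $\binom{r+3}3$ points of the hyperplane $z_i=0$ on which interpolation by polynomials of degree at most $r$ is uniquely solvable. As $\varepsilon\to0$, the span of the powers $(z_i+\varepsilon v)^{m_{j+1}}$ tends to $z_i^{m_{j+1}-r}\cQ_4^r$. This proves the claim.

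Since $W_{0,r}\subset Y_0$ for all $r\le m$, applying the claim $k$ times gives $W_{k,0}\subset Y_k$ for large $m$. So $Y_k$ contains a Fermat form and $U_k\ne\emptyset$. Proposition \ref{reduction} gives the second statement.
\end{pf}

\begin{thebibliography}{MFK}

\bibitem[AI1]{AI1} J. Alper and A. Isaev, \emph{Associated forms in classical invariant theory}, arXiv:1308.6624; published with an extended title in Math. Ann. {\bf 360} (2014), 799--823. Statement numbers refer to the preprint.

\bibitem[AI2]{AI2} J. Alper and A. Isaev, \emph{Associated forms and hypersurface singularities: the binary case}, J. Reine Angew. Math. {\bf 745} (2018), 83--104.

\bibitem[AIK]{AIK} J. Alper, A. Isaev and N. Kruzhilin, \emph{Associated forms of binary quartics and ternary cubics}, Transform. Groups {\bf 21} (2016), 593--618.

\bibitem[BM]{BM} W. D. Brownawell and D. W. Masser, \emph{Vanishing sums in function fields}, Math. Proc. Cambridge Philos. Soc. {\bf 100} (1986), 427--434.

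\bibitem[DS]{DS} A. Dimca and G. Sticlaru, \emph{Waring rank of symmetric tensors, and singularities of some projective hypersurfaces}, arXiv:1902.01351.

\bibitem[EI]{EI} M. Eastwood and A. Isaev, \emph{Extracting invariants of isolated hypersurface singularities from their moduli algebras}, Math. Ann. {\bf 356} (2013), 73--98.

\bibitem[F]{F} M. Fedorchuk, \emph{GIT semistability of Hilbert points of Milnor algebras}, Math. Ann. {\bf 367} (2017), 441--460.

\bibitem[FI1]{FI1} M. Fedorchuk and A. Isaev, \emph{Stability of associated forms}, J. Algebraic Geom. {\bf 28} (2019), 699--720.

\bibitem[FI2]{FI2} M. Fedorchuk and A. Isaev, \emph{Associated form morphism}, arXiv:1807.02082.

\bibitem[GH]{GH} P. Griffiths and J. Harris, \emph{Principles of Algebraic Geometry}, Wiley, New York, 1978.

\bibitem[INT]{INT} G. Ilardi, A. Nasrollah Nejad and S. Tafazolian, \emph{Veronese avoiding hypersurfaces}, arXiv:2605.01541.

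\bibitem[L]{L} M. Laurent, \emph{\'Equations diophantiennes exponentielles}, Invent. Math. {\bf 78} (1984), 299--327.

\bibitem[MFK]{MFK} D. Mumford, J. Fogarty and F. Kirwan, \emph{Geometric Invariant Theory}, 3rd ed., Springer, Berlin, 1994.

\bibitem[R]{R} R. Rado, \emph{A theorem on independence relations}, Quart. J. Math. Oxford {\bf 13} (1942), 83--89.

\end{thebibliography}

\end{document}
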